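\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Blow-up invariance of $E_1$-degeneration]{On the blow-up invariance of $E_1$-degeneration for semistable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheng and Shentu showed that an admissible blow-up of a semistable family does not affect the $E_1$-degeneration of the logarithmic Hodge to de Rham spectral sequence of its special fiber. We give a short and elementary proof. In a local model, the augmented \v{C}ech complex of logarithmic $q$-forms on the blow-up is graded by monomials, and one inequality provides a contracting homotopy in each weight. The proof needs no induction, no vanishing theorem and no knowledge of the cohomology of projective space. It also applies when the blow-up makes the special fiber nonreduced.
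\end{abstract}
\maketitle

\section{Introduction}
Fix a discrete valuation ring $R$ with uniformizer $t$, fraction field $K$ and perfect residue field $k$, and write $S=\Spec R$. Let $Z$ be a \emph{semistable reduction} over $S$: a regular flat $S$-scheme of finite type whose generic fiber is smooth and whose special fiber $Z_0$ is a reduced normal crossing divisor, not necessarily strict. A proper one is called a \emph{semistable family}. The special fibers define log structures on $Z$ and $S$ \cite{Kato}. We denote the resulting morphism by $\mathbf Z\to\mathbf S$ and its closed fiber by $\mathbf Z_0\to\mathbf k$.

\begin{prob}\label{problem}
Decide for which semistable families the spectral sequence
\[
E_1^{q,s}(\mathbf Z_0)=H^s(Z_0,\Omega^q_{\mathbf Z_0/\mathbf k})\Longrightarrow \mathbb H^{q+s}(Z_0,\Omega^\bullet_{\mathbf Z_0/\mathbf k})
\]
degenerates at $E_1$.
\end{prob}

Degeneration is known for strictly semistable families in residue characteristic zero, by Steenbrink \cite{St}. In residue characteristic $p$ it is known for smooth families over $W(k)$ of relative dimension at most $p$, by Deligne--Illusie \cite{DI}, while it can fail over a ramified base, by W.~Lang \cite{Lang}. Sheng and Shentu \cite{SS} studied how the answer changes under the following modifications of the model.

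\begin{defn}[{\cite[Definitions 1.5 and A.5]{SS}}]\label{admissible}
The blow-up $\pi\colon X\to Z$ along a closed subscheme $Y_0\subset Z_0$ is \emph{admissible} if, \'etale locally at each point of $Y_0$, there is a part of a regular system of parameters of $Z$ such that $Z_0$ is defined by the product of some of its members and the ideal of $Y_0$ is generated by some of its members.
\end{defn}

The purpose of this note is to give a simpler proof of their main theorem \cite[Theorem 2.1]{SS}.

\begin{thm*}[Sheng--Shentu; Theorem \ref{main}]
If $X$ is an admissible blow-up of a semistable family $Z$, then the spectral sequence of Problem \ref{problem} degenerates at $E_1$ for $\mathbf X_0$ exactly when it does for $\mathbf Z_0$.
\end{thm*}

As in \cite{SS}, the theorem is a formal consequence of the isomorphism
\begin{equation}\label{key}
\Omega^q_{\mathbf Z_0/\mathbf k}\xrightarrow{\ \sim\ }R\pi_*\Omega^q_{\mathbf X_0/\mathbf k},
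\end{equation}
and all the work lies in proving \eqref{key}. For $q=0$, Sheng and Shentu resolve the structure sheaves by those of the strata and treat each stratum separately. For $q>0$ they add horizontal divisors and run a double induction through residue sequences. This is the method used by Musta\c{t}\u{a}--Popa \cite[Proposition 31.3]{MP} for the analogous statement on smooth complex pairs, a statement which goes back to Esnault--Viehweg \cite{EV}. Other proofs over a field, allowing a modulus, were given by Kelly--Miyazaki \cite[Theorem 6.1]{KM} and Koizumi \cite{Ko}.

The closest earlier work known to us is that of Ishizuka--Yoshikawa \cite[Lemmas 3.1, 3.5 and 3.6]{IY}, on logarithmic polyvector fields on regular $F$-finite $\mathbb F_p$-schemes. They show that, locally over the base of the blow-up, the logarithmic cotangent bundle is a sum of copies of $\sO$ and $\sO(E)$, where $E$ is the exceptional divisor. Their method can be adapted to prove \eqref{key}. After writing down the charts of the blow-up, one has to construct the splitting, compute $R\pi_*\sO(mE)$ by descending induction from Serre vanishing and the cohomology of projective bundles, and pass to the special fiber.

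Our proof keeps the charts and replaces everything after them by one observation:
\begin{quote}
\emph{For each monomial weight, one of the coordinate hyperplanes through the center has the property that every logarithmic form of that weight which is regular along $E$ is also regular along the hyperplane.}
\end{quote}
The reason is that the order of a monomial along $E$ is the sum of its orders along these hyperplanes. The observation gives an $R$-linear contraction of the augmented \v{C}ech complex, by the same formula for all $q\geq0$, and a contraction survives reduction modulo $t$. The only facts about coherent cohomology that enter are flat base change and its computation by an affine cover.

Decomposing a \v{C}ech complex by weights is the classical method of toric geometry, and we take it from there. See Demazure \cite{De}, Danilov \cite{Da} for differential forms, and \cite[Chapter IV]{KKMS} for toric schemes over a discrete valuation ring. What is offered here is its application to \eqref{key}.

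Section 2 contains the proof. The Appendix proves the two standard facts about local coordinates that it uses.

\section{Invariance of the spectral sequence under admissible blow-ups}
Let $Z$ be a semistable reduction over $S$, proper or not, and let $\pi\colon X\to Z$ be an admissible blow-up with center $Y_0$. For $V=Z$ or $X$, the log structure of $\mathbf V$ consists of the functions which are invertible on the generic fiber. We write $V_0$ for the scheme-theoretic special fiber, so that $\Omega^q_{\mathbf V_0/\mathbf k}=\Omega^q_{\mathbf V/\mathbf S}\otimes_Rk$. The fiber $X_0$ may be nonreduced; see Remark \ref{reduced}.

\begin{thm}\label{main}
Pullback by $\pi$ is an isomorphism between the logarithmic Hodge to de Rham spectral sequences of $\mathbf Z_0/\mathbf k$ and $\mathbf X_0/\mathbf k$, from the $E_1$-page on. In particular, one degenerates at $E_1$ if and only if the other does.
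\end{thm}

We deduce it from the next statement, which is \cite[Proposition 2.2]{SS} and which we prove from scratch.

\begin{prop}\label{push}
The pullback map $\Omega^q_{\mathbf Z_0/\mathbf k}\to R\pi_*\Omega^q_{\mathbf X_0/\mathbf k}$ is a quasi-isomorphism for every $q\geq0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Pullback of forms commutes with $d$ and preserves the filtration by degree, so it induces a morphism of spectral sequences. By Proposition \ref{push} this morphism is bijective on $E_1$, and hence on every later page.
\end{proof}

\begin{proof}[Proof of Proposition \ref{push}]
There is nothing to prove away from $Y_0$. Blow-ups, logarithmic forms and higher direct images commute with \'etale base change. By Lemma \ref{model} we may therefore assume that
\[
Z=\Spec R[x_0,\dots,x_n]/(x_0\cdots x_r-t),\qquad Y_0=\{x_j=0 : j\in J\},
\]
where $J\subset\{0,\dots,n\}$ and $a:=|J\cap\{0,\dots,r\}|\geq1$. We may also assume $|J|\geq2$, since otherwise $\pi$ is an isomorphism. Fix $q$, and write $\Omega^q$ for the sheaf of logarithmic $q$-forms over $\mathbf S$, on $Z$ or on $X$.

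\medskip
\noindent\textbf{Step 1: the charts.}
For $j\in J$, let $U_j\subset X$ be the affine chart on which $x_j$ defines the exceptional divisor $E$. Its coordinates are $y_i=x_i/x_j$ for $i\in J\setminus\{j\}$ and $y_i=x_i$ for all other $i$, and
\begin{equation}\label{chart}
U_j=\Spec R[y_0,\dots,y_n]\Big/\Big(y_j^{\,a}\prod_{i\leq r,\ i\neq j}y_i-t\Big).
\end{equation}
Indeed, some exponent in this monomial equals $1$, because the product is empty only if $r=j=0$, and then $a=1$. So the displayed ring is a domain by Lemma \ref{monomial}. It surjects onto $\sO(U_j)$, and the surjection is injective because it becomes so after inverting $y_j$.

By the same lemma, $Z$ and the $U_j$ are regular and integral, and $\Omega^1$ is free of rank $n$ on each of them. All of them contain the open subscheme
\[
T=\{x_0\cdots x_n\neq0\}=\Spec K[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
Let $D_i$ denote the prime divisor $\{x_i=0\}$ of $Z$, and also its strict transform; $\pi$ is an isomorphism near its generic point. On $U_j$ we have $E=\{y_j=0\}$ and $D_i=\{y_i=0\}$ for $i\neq j$. Say that a form on $T$ is \emph{regular along} a prime divisor if it lies in the stalk of $\Omega^q$ at the generic point of that divisor.

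For $\emptyset\neq\sigma\subset J$ put $U_\sigma=\bigcap_{j\in\sigma}U_j$, and put $U_\emptyset=Z$. Set $M_\sigma=\Gamma(U_\sigma,\Omega^q)$. On a regular scheme, a rational section of a vector bundle is regular as soon as it is so in codimension one. Hence
\begin{equation}\label{sections}
M_\sigma=\{\alpha\in\Gamma(T,\Omega^q) : \alpha\text{ is regular along $E$ and along $D_i$ for all }i\notin\sigma\}.
\end{equation}
This includes $\sigma=\emptyset$, where the condition along $E$ is automatic because logarithmic forms pull back to logarithmic forms. The augmented alternating \v{C}ech complex of the cover $(U_j)_{j\in J}$ is
\[
C^\bullet:\qquad 0\to M_\emptyset\to\bigoplus_{|\sigma|=1}M_\sigma\to\bigoplus_{|\sigma|=2}M_\sigma\to\cdots\to M_J\to0.
\]
Since $Z$ and all the $U_\sigma$ are affine, the proposition amounts to the exactness of $C^\bullet\otimes_Rk$. We will show that $C^\bullet$ is contractible as a complex of $R$-modules.

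\medskip
\noindent\textbf{Step 2: the weights.}
Let $\Lambda$ be the $q$-th exterior power of the free $R$-module on $\dlog x_1,\dots,\dlog x_n$. Then
\[
\Gamma(T,\Omega^q)=\bigoplus_{w\in\Z^n}x_1^{w_1}\cdots x_n^{w_n}\,(\Lambda\otimes_RK),
\]
and we call $w$ the \emph{weight}. The function $x_0=t/(x_1\cdots x_r)$ is homogeneous. Hence so are the coordinates $y_i$ and the forms $\dlog y_i$ and $dy_i=y_i\dlog y_i$ on every chart. By Lemma \ref{monomial}, each $M_\sigma$ is thus spanned over $R$ by homogeneous forms. So $M_\sigma=\bigoplus_wM_{\sigma,w}$ and $C^\bullet=\bigoplus_wC^\bullet_w$.

A nonzero form of weight $w$ can be written as $f\eta$, where $\eta\in\Lambda\setminus t\Lambda$ and $f=t^lx_1^{w_1}\cdots x_n^{w_n}$ with $l\in\Z$. Put $w_0=0$. Substituting $t=x_0\cdots x_r$ gives
\begin{equation}\label{orders}
\ord_{D_i}f=\begin{cases}l+w_i,& i\leq r,\\ w_i,& i>r,\end{cases}
\qquad\qquad \ord_Ef=\sum_{i\in J}\ord_{D_i}f.
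\end{equation}
The form $\eta$ is regular along $D_i$ for $i\leq r$, and $x_i\eta$ is regular along $D_i$ for $i>r$. At the generic point of $E$, the module $\Omega^1$ is generated by the $\dlog y_i$, and so by $\dlog x_1,\dots,\dlog x_n$. These form a basis there, since the rank is $n$. As some coefficient of $\eta$ is a unit of $R$, we get
\begin{equation}\label{alongE}
f\eta\text{ is regular along }E\iff\ord_Ef\geq0.
\end{equation}

\medskip
\noindent\textbf{Step 3: the contraction.}
Fix $w$. We claim that there is an index $\nu\in J$ such that every form $f\eta$ of weight $w$ which is regular along $E$ is regular along $D_\nu$.

\smallskip
\emph{Case I: $w_\nu>0$ for some $\nu\in J$ with $\nu>r$.} Then $f$ vanishes along $D_\nu$, so $f\eta$ is regular along $D_\nu$.

\smallskip
\emph{Case II: $w_i\leq0$ for all $i\in J$ with $i>r$.} Choose $\nu$ in the nonempty set $J\cap\{0,\dots,r\}$ with $w_\nu$ maximal. By \eqref{alongE} and \eqref{orders},
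\begin{equation}\label{inequality}
0\leq\ord_Ef\leq a\cdot\ord_{D_\nu}f.
\end{equation}
So $f$ and $\eta$ are both regular along $D_\nu$, and the claim follows.

\smallskip
By \eqref{sections}, the claim gives $M_{\sigma\cup\{\nu\},w}=M_{\sigma,w}$ for every $\sigma\subset J$. Therefore
\[
(hc)_{j_1\dots j_s}=c_{\nu j_1\dots j_s}\qquad(s\geq0)
\]
defines an $R$-linear map $h$ of degree $-1$ on $C^\bullet_w$. For the \v{C}ech differential $\delta$ we have
\[
(h\delta c)_{j_1\dots j_s}=(\delta c)_{\nu j_1\dots j_s}=c_{j_1\dots j_s}-(\delta hc)_{j_1\dots j_s},
\]
that is, $h\delta+\delta h=\mathrm{id}$. Summing over $w$ shows that $C^\bullet$ is contractible. Hence $C^\bullet\otimes_Rk$ is contractible, and in particular exact.
\end{proof}

We end with three remarks on the scope of the argument.

\begin{rmk}\label{reduced}
By \eqref{chart}, the multiplicity of $E$ in $X_0$ is the number $a$ of local branches of $Z_0$ containing the center. So the assertion in \cite[\S1]{SS} that $X$ is again semistable requires $a=1$. For instance, blowing up the origin of $x_0x_1=t$ produces the chart $y_0^2y_1=t$. The proof above allows any $a$.

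Theorem \ref{main} and Proposition \ref{push} also hold with $X_0$ replaced by $(X_0)_{\mathrm{red}}$, with the induced log structure. Indeed, the reduced special fiber of $U_\sigma$ is defined by a monomial $g$ belonging to the log structure. Since $dg=g\dlog g$, its module of logarithmic $q$-forms is $M_\sigma/gM_\sigma$. The graded submodule $gM_\sigma$ is described by \eqref{sections}, with regularity replaced by vanishing along $E$ and along those $D_i$, $i\notin\sigma$, for which $i\leq r$. Case I is unchanged. In Case II, \eqref{inequality} shows that $\ord_Ef>0$ forces $\ord_{D_\nu}f>0$. Thus $h$ preserves the subcomplex formed by the $gM_\sigma$, and it contracts the quotient.
\end{rmk}

\begin{rmk}
The contraction survives tensoring with any $R$-algebra in place of $k$. Hence the theorem and the proposition hold equally for $\mathbf X\to\mathbf Z$ over $\mathbf S$ and for its reductions modulo all powers of $t$.
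\end{rmk}

\begin{rmk}
Perfectness of $k$, which is assumed at the outset in \cite{SS}, is used here only for the smoothness of the scheme $W$ in Lemma \ref{model}. The results therefore hold over every discrete valuation ring, provided that the intersections of $Y_0$ with the local strata of $Z_0$ are smooth over $k$. This smoothness is also what permits the passage to an algebraically closed residue field in \cite[\S2]{SS}.
\end{rmk}

\appendix
\section{Preliminaries on local coordinates}
Both lemmas below are standard. The first describes the charts of $Z$ and of $X$ at the same time.

\begin{lem}\label{monomial}
Let $m_0,\dots,m_n$ be nonnegative integers, at least one of which equals $1$, and let
\[
V=\Spec R[y_0,\dots,y_n]/(y_0^{m_0}\cdots y_n^{m_n}-t).
\]
Then $V$ is integral and regular, and each $y_i$ defines a prime divisor. For the log structure given by $V_0$, the module $\Omega^1_{\mathbf V/\mathbf S}$ is free of rank $n$. It is generated by the $\dlog y_i$ with $m_i>0$ and the $dy_i$ with $m_i=0$.
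\end{lem}

\begin{proof}
Say $m_0=1$. The equation is linear in $y_0$ with coprime coefficients, so it is a prime element of the factorial ring $R[y_0,\dots,y_n]$. The subscheme $\{y_i=0\}$ is $\A^n_k$ if $m_i>0$, and is a scheme of the same kind as $V$ if $m_i=0$. Thus $V_0$ is covered by regular Cartier divisors of $V$, while $V_K$ is open in $\A^n_K$. Hence $V$ is regular.

In each strictly henselian local ring of $V$, the distinct prime factors of $t$ are the nonunits among the $y_i$ with $m_i>0$. So the $y_i$ with $m_i>0$ form a chart of the log structure. Recall from \cite[(1.7), (1.8)]{Kato} that logarithmic differentials commute with base change, and that for a morphism $\Spec\Z[P]\to\Spec\Z[Q]$ induced by a map of monoids they are $\sO\otimes_\Z\operatorname{coker}(Q^{\mathrm{gp}}\to P^{\mathrm{gp}})$. It follows that $\Omega^1_{\mathbf V/\mathbf S}$ has the stated generators, with the single relation $\sum_{m_i>0} m_i\dlog y_i=0$. This relation eliminates $\dlog y_0$.
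\end{proof}

\begin{lem}\label{model}
Let $Y_0\subset Z$ be the center of an admissible blow-up. Every point $z\in Y_0$ has an \'etale neighborhood in $Z$ which admits an \'etale $R$-morphism to
\[
\Spec R[x_0,\dots,x_n]/(x_0\cdots x_r-t)
\]
and on which $Y_0$ is defined by $(x_j)_{j\in J}$, for some $0\leq r\leq n$ and some subset $J\subset\{0,\dots,n\}$ meeting $\{0,\dots,r\}$.
\end{lem}

\begin{proof}
Take parameters $x_0,\dots,x_m$ at $z$ as in Definition \ref{admissible}, with $Z_0$ defined by $x_0\cdots x_r$ and $Y_0$ by $(x_j)_{j\in J}$, omitting any that occur in neither. After multiplying $x_0$ by a unit, we have $t=x_0\cdots x_r$. Since $t$ lies in the prime ideal $(x_j)_{j\in J}$ of the local ring, $J$ meets $\{0,\dots,r\}$.

The $k$-scheme $W=\{x_0=\dots=x_m=0\}$ is regular at $z$, and hence smooth there because $k$ is perfect. Lift \'etale coordinates of $W$ at $z$ to functions $x_{m+1},\dots,x_n$. This gives a morphism to the scheme in the statement. Modulo $x_0,\dots,x_m$ it is the \'etale map $W\to\A_k^{n-m}$, so it is unramified at $z$.

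By the local criterion for flatness \cite[Theorem 22.3]{Ma}, a local homomorphism of Noetherian local rings is flat if it is flat modulo a sequence which is regular in both rings. The sequence $x_0,\dots,x_m$ is regular on the source and on the target, so the morphism is flat at $z$. It is therefore \'etale near $z$.
\end{proof}

\end{document}
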